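# Limit laws for the Sackin indices and heights of random tree-child networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maciá and Stufler determined the limits of the Sackin indices, heights and height profile of uniform tree-child networks that have one component. We solve the same problems without the one-component hypothesis. In a uniform tree-child network with $n$ taxa, the longer and shorter Sackin indices are asymptotic to explicit constants times $n^{5/3}$ and $n\log^2 n$. The longer height is asymptotic to an explicit constant times $n^{2/3}$, whereas the shorter height has a non-degenerate limit law at scale $n^{1/3}$. All moments converge, and the joint height profile of the leaves has an explicit limit. This answers the questions of Zhang (2022) on the expected Sackin index and height of tree-child networks.

## 1. Introduction and main results

Phylogenetic networks describe ancestries in which lineages may merge as well as split. Tree-child networks are among their most studied classes. Their number is now known very precisely, but the global shape of a uniform sample has been described only for subclasses.

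A *network* with $n$ taxa is a finite simple directed acyclic graph with one root of in- and outdegree $(0,1)$ and $n$ labelled leaves of degree $(1,0)$. Every other vertex is a *tree vertex* of degree $(1,2)$ or a *reticulation* of degree $(2,1)$. The network is *tree-child* if each non-leaf vertex has a child that is not a reticulation. A tree-child network is *simplex*, or *one-component*, if the child of each reticulation is a leaf.

For a leaf $\ell$ of a network $N$, let $\mathrm h_N^+(\ell)$ and $\mathrm h_N^-(\ell)$ be the lengths of a longest and a shortest directed path from the root to $\ell$. The longer and shorter Sackin indices and heights are
$$
\mathrm S^\pm(N)=\sum_\ell \mathrm h_N^\pm(\ell),\qquad \mathrm H^\pm(N)=\max_\ell \mathrm h_N^\pm(\ell).
$$

Zhang [16] showed that the mean of $\mathrm S^+$ has order $n^{7/4}$ for uniform simplex networks. He asked for the expected Sackin index and height of general tree-child networks. The height problem goes back to McDiarmid, Semple and Welsh [14]. For simplex networks, Maciá and Stufler [11] proved that $n^{-7/4}\mathrm S^\pm$, $n^{-3/4}\mathrm H^\pm$ and the height profile converge to functionals of a Brownian excursion. Fuchs and Yu [7] bounded the expected Sackin index in the larger semi-simplex class.

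Both classes form a vanishing fraction of all tree-child networks. The full class was counted up to a constant factor by Fuchs, Yu and Zhang [6], using the method of [5], and recently with sharp asymptotics in [12, 15]. Its asymptotic shape is stated as an open problem in [12].

Throughout, $\mathsf N_n$ is uniform among **all** tree-child networks with $n$ taxa. Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function, and set
$$
\kappa=\frac1{\operatorname{Ai}'(-\alpha)^2}\int_0^\infty\frac{\operatorname{Ai}(u-\alpha)^2}{u}\,\mathrm du\approx0.835,\qquad c_*=3^{-1/3}\kappa .
$$

**Theorem 1.1 (Limits of the Sackin indices).** *In probability, and in $L^p$ for every $p\ge1$,*
$$
\frac{\mathrm S^+(\mathsf N_n)}{n^{5/3}}\longrightarrow\frac{27}{5}c_*,
\qquad
\frac{\mathrm S^-(\mathsf N_n)}{n\log^2n}\longrightarrow3\int_0^{1/2}\frac{u^2}{\log(1+u)}\,\mathrm du .
$$

The limits are approximately $3.13$ and $0.434$. Unlike in the simplex case, they are deterministic, and the two indices have different orders. The two heights also have different orders.

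**Theorem 1.2 (Limits of the heights).** *With convergence of all moments,*
$$
n^{-2/3}\,\mathrm H^+(\mathsf N_n)\xrightarrow{\ \mathrm p\ }\frac{15}2c_*,
\qquad
n^{-1/3}\,\mathrm H^-(\mathsf N_n)\xrightarrow{\ \mathrm d\ }\xi .
$$
*The random variable $\xi$, constructed in Subsection 3.4, is positive and finite and has unbounded support.*

**Theorem 1.3 (Tail bounds for the heights).** *For all fixed $\varepsilon,B>0$,*
$$
\mathbb P\Big(\big|n^{-2/3}\mathrm H^+(\mathsf N_n)-\tfrac{15}2c_*\big|>\varepsilon\Big)=O(n^{-B}),
\qquad
\sup_n\mathbb P\big(\mathrm H^-(\mathsf N_n)>xn^{1/3}\big)=O(x^{-B}).
$$

The constants come from the functions
$$
f_+(t)=c_*\Big(\frac32t^{2/3}+6t^{1/3}\Big),\qquad f_-(t)=\frac1{8\log(1+t^{1/3}/2)},\qquad 0<t\le1 .
$$

**Theorem 1.4 (Limit of the joint height profile).** *Let $U$ be uniform on $(0,1)$. The random measure*
$$
\frac1n\sum_\ell\delta_{\left(\mathrm h^+_{\mathsf N_n}(\ell)/n^{2/3},\ \mathrm h^-_{\mathsf N_n}(\ell)/\log^2n\right)}
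$$
*converges weakly, in probability, to the law of $(f_+(U),f_-(U))$.*

Thus the shorter height of a typical leaf is asymptotically a *decreasing* function of its longer height. We do not determine the fluctuations around the deterministic limits, nor a closed form for the law of $\xi$.

The proofs start from the word encoding of [6]. We read it as a tilted Galton–Watson tree with one extra incoming edge at each non-root vertex. Longest paths essentially follow the tree. Its breadth-first queue is an area-tilted random walk, and the role of the Airy ground state for such walks is known [8, 12]. Shortest paths use order $\log n$ extra edges, separated by stretches of length of order $\log n$. In uniform recursive dags, by comparison, shortest paths have logarithmic length [4].

### Organisation

Section 2 gives the decomposition and describes the typical behaviour of its parts. In Section 3 we treat longest paths, prove matching bounds for shortest paths, construct $\xi$, and deduce the theorems.

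### Notation

An event depending on integers $1\le m\le n$ is **$m$-sure** if it fails with probability $O(m^{-B})$ for every fixed $B$, uniformly in $n\ge m$. In proving this we may assume that $m$ is large. For fixed $c>0$, the intersection of a family of $j$-sure events over all $j\ge m^c$ is $m$-sure. Constants $c,C>0$ may change between occurrences and may depend on fixed parameters, but constants multiplying $\varepsilon$ are absolute. We set
$$
v_j=1+2(n/j)^{1/3},\qquad \eta_j=(3j)^{-1/3}.
$$

## 2. Structure of a uniform network

### 2.1. Decomposition of tree-child networks

Let $\mathrm{TC}_n$ count tree-child networks with $n$ taxa, and $\mathrm{TC}_{n,k}$ those with $k$ reticulations. Always $k\le n-1$. Let $\mathsf M_n$ be uniform among those with $n+1$ taxa and $n$ reticulations.

Let $\mathcal W_n$ be the set of orderings of the letters $a_i,b_i,r_i$, $1\le i\le n$, such that
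$$
a_i<b_i<r_i,\qquad b_1<\dots<b_n,\qquad r_1<\dots<r_n .
$$
Prepend a letter $r_0$ to such a word and cut it just before each $r_j$. The piece starting with $r_j$ is *block $j$*. Turn this block into a directed path and append a leaf $\ell_j$. Finally add the *$a$-edges* $a_i\to r_i$ and the *$b$-edges* $b_i\to r_i$. This gives a network with root $r_0$, whose directed paths move from left to right in the word.

We use the following known results.

**Proposition 2.1** ([6, Thm. 1, Props. 1 and 2], [3, Cor. 1.11]). *This construction, followed by a labelling of the leaves, produces each tree-child network with $n+1$ taxa and $n$ reticulations exactly once. Moreover,*
$$
Z_n:=\frac{|\mathcal W_n|}{12^nn!}=\Theta\big(n^{-2/3}e^{-\alpha(3n)^{1/3}}\big),
\qquad
\mathrm{TC}_{n+1}\sim\sqrt e\;\mathrm{TC}_{n+1,n}. \tag{2.1}
$$

In [6], the letters $a_i,b_i,r_i$ are the three occurrences of a single letter. The next lemma iterates an injection from the same paper.

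**Lemma 2.2.** *We may couple $\mathsf N_{n+1}$ with a network $\mathsf M_n'$ and an integer $J\ge0$ such that:*

1. *the law of $\mathsf M_n'$ has density at most $1+o(1)$ with respect to that of $\mathsf M_n$;*
2. *$\mathbb P(J=j)\le1/(2^jj!)$ for all $j$;*
3. *the first $J$ letters after $r_0$ in $\mathsf M_n'$ are $a$-letters, and deleting their $a$-edges leaves a subdivision of $\mathsf N_{n+1}$ with $2J$ extra vertices.*

*Proof.* Suppose that $\mathsf N_{n+1}$ has $n-J$ reticulations. It then has $2n-J$ tree vertices, of which exactly $J$ have no reticulation child. Choose one of the $2J$ edges leaving these vertices uniformly. Subdivide it, subdivide the root edge, and add an edge from the second new vertex to the first. The result is tree-child, and the step can be reversed by looking at the child of the root.

Let $\mathsf M_n'$ be the outcome of $J$ such steps. The new tree vertices are its first $J$ letters, and each precedes the other parent of its reticulation child. This gives (3). By reversibility,
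$$
\mathbb P(J=j,\ \mathsf M_n'=M)\le\frac1{2^jj!\,\mathrm{TC}_{n+1}} .
$$
Summing over $M$ gives (2). Summing over $j$ and using (2.1) gives (1). ∎

Until Subsection 3.5 we work with $\mathsf M_n$. Its *skeleton* is the word without the $a$-letters. Let $\operatorname{par}(i)$ be the index of the block containing $b_i$. This parent map defines a plane tree on $\{0,\dots,n\}$, labelled in breadth-first order. The terms ancestor, descendant and generation refer to this tree. Put
$$
d_i=i-\operatorname{par}(i).
$$
Skeletons correspond bijectively to sequences with $d_1=1$ and $1\le d_{i+1}\le d_i+1$.

Insert $a_1,a_2,\dots$ in turn into a skeleton. There are $2i-1+\operatorname{par}(i)=3i-1-d_i$ places for $a_i$. For positive integers $s,s'$ define
$$
P(s,s')=2^{s'-s-2}\mathbf 1_{\{s'\le s+1\}},\qquad D_i(s)=\Big(1-\frac{s+1}{3i}\Big)_+,\qquad K_i(s,s')=D_i(s)P(s,s').
$$
With the convention $d_{n+1}=1$ we have $\prod_{i\le n}P(d_i,d_{i+1})=4^{-n}$. A skeleton therefore has probability
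$$
Z_n^{-1}\prod_{i=1}^nK_i(d_i,d_{i+1}),\qquad\text{and}\qquad Z_n=(K_1\cdots K_n)(1,1). \tag{2.2}
$$

The kernel $P$ describes a centred random walk with steps $1-\zeta$, where $\mathbb P(\zeta=k)=2^{-k-1}$ for $k\ge0$, killed on leaving the positive integers. Let $\mathbb Q$ be the law of a Galton–Watson tree with offspring $\zeta$. Its breadth-first word is produced by fair coin tosses. Hence under $\mathbb Q$ the sequence $(d_i)$ is this killed walk.

Next we place the letters in $[0,1]$. The idea is that of the density method [1] and of the Pólya urn representation of preferential attachment [2]. Number the skeleton letters $0,1,\dots,2n$, starting with $r_0$. Let $w_k$ be $k$ plus the number of $b$-letters with number at most $k$. Note that $w_k\ge3k/2$.

**Lemma 2.3.** *Given the skeleton, take independent standard exponential variables $E_1,\dots,E_{2n}$ and uniform variables $U_1,\dots,U_n$ on $[0,1]$. Give the skeleton letters the positions*
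$$
x_0=0,\qquad x_k=\exp\Big(-\sum_{l=k}^{2n}\frac{E_l}{w_l}\Big),
$$
*and give $a_i$ the position $x(a_i)=U_i\,x(b_i)$. The word obtained by reading from left to right is uniform among the words with this skeleton.*

*Proof.* Choose all $3n$ positions uniformly, subject to the order of the skeleton and to $x(a_i)<x(b_i)$. Each compatible word occupies the same volume. Given the skeleton positions, the $x(a_i)$ are independent and uniform on $[0,x(b_i)]$. The skeleton positions have density proportional to $\prod_ix(b_i)$. In the variables $\rho_k=x_k/x_{k+1}$, where $x_{2n+1}=1$, this density is proportional to $\prod_k\rho_k^{w_k-1}$. ∎

The skeleton and the $E_k$ form the *environment*. Given the environment, the number of $a$-letters in a set $I$ is a sum of independent indicators with mean
$$
\mu(I)=\sum_{i=1}^n\frac{|I\cap[0,x(b_i)]|}{x(b_i)} .
$$

For $k\ge1$, the *gap* $y=(x_k,x_{k+1})$ belongs to the block of the $k$th skeleton letter. Its *mark* is $E_y=E_k$. We write $x(y)=x_k$ and $q(y)=|y|/x(y)$, and $v_y=v_j$ if $y$ belongs to block $j$. A block with $c$ children has $c+1$ gaps. Under $\mathbb Q$ we also give the gaps independent exponential marks.

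A **stage** is a pair $\sigma=(j,y)$, where $j\ge1$ is its *top* and its *end gap* $y$ belongs to block $j$ or to a descendant block. There is a unique way to travel from $r_j$ to the right end of $y$ without using $a$-edges. We use the following notation for this journey:

- $g(\sigma)$, the *depth*, is the number of blocks visited;
- $k(\sigma)$ is the number of gaps crossed;
- $E(\sigma)$ is the sum of the marks of these gaps, and $I(\sigma)$ is their union.

Suppose a directed path follows $\sigma$ and then takes an $a$-edge starting in $y$, or a $b$-edge at the right end of $y$. Its length is $g(\sigma)+k(\sigma)$ plus the number of $a$-letters that it passes without taking their $a$-edges. We therefore define the *mean length*
$$
\tau(\sigma)=g(\sigma)+k(\sigma)+\mu(I(\sigma)).
$$

### 2.2. Bounds for the transfer operators

Put $K_{i,\theta}(s,s')=e^{\theta\eta_i/(s+1)}K_i(s,s')$.

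**Lemma 2.4.** *There are $\theta_0,C>0$ such that, for all $i\ge1$ and $|\theta|\le\theta_0$,*
$$
\|K_{i,\theta}\|_{\ell^2\to\ell^2}\le\exp\big(\eta_i^2(-\alpha+\kappa\theta+C\theta^2)+C/i\big).
$$

*Proof.* Let $\Lambda(\theta)$ be the bottom of the spectrum of $-\mathrm d^2/\mathrm du^2+u-\theta/u$ on $(0,\infty)$, with Dirichlet boundary condition. For $\theta=0$ it is the simple isolated eigenvalue $\alpha$, with normalised eigenfunction $\operatorname{Ai}(u-\alpha)/\operatorname{Ai}'(-\alpha)$. Hardy's inequality $\int\phi^2/u^2\le4\int\phi'^2$ shows that the perturbation is form-bounded. Analytic perturbation theory [10, Ch. VII, §4] thus gives
$$
\Lambda(\theta)=\alpha-\kappa\theta+O(\theta^2).
$$
Write $\eta=\eta_i$. By scaling, every compactly supported Lipschitz function with $\phi(0)=0$ satisfies
$$
\mathcal Q(\phi):=\int_0^\infty\Big(\phi'^2+\eta^3u\phi^2-\frac{\theta\eta}u\phi^2\Big)\mathrm du\ \ge\ \eta^2\Lambda(\theta)\int_0^\infty\phi^2 . \tag{2.3}
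$$

Let $f\in\ell^2$ be real with norm one. Put $\psi(z)=\sum_{s=1}^z2^{s-z-1}f(s)$ for integers $z\ge0$. Then $(Pf)(s)=\psi(s+1)$ and $f(z)=2\psi(z)-\psi(z-1)$. Writing $\nabla\psi(z)=\psi(z)-\psi(z-1)$, squaring and summing gives
$$
\|\psi\|^2+2\|\nabla\psi\|^2=1 .
$$
In particular $\|P\|\le1$, so we may assume that $i$ is large.

Set $\phi(z)=(1-\eta^3z)_+\psi(z)$ and $\mathcal D=\|\nabla\phi\|^2$. We have $\|\nabla\phi\|\le\|\nabla\psi\|+\eta^3$, and $(1-u)_+^2(1+2u)\le1$ for $u\ge0$. Hence
$$
\|\phi\|^2+2\mathcal D+2\eta^3\sum_zz\phi(z)^2\le1+O(\eta^3).
$$
Interpolate $\phi$ linearly. Then
$$
\int\phi'^2=\mathcal D,\qquad\int\phi^2=\|\phi\|^2-\frac{\mathcal D}6,\qquad\int u\phi^2\le\sum_zz\phi(z)^2,
$$
the last bound by convexity. Hardy's inequality, in its discrete and continuous forms, gives $\sum_{z\ge1}\phi(z)^2/z^2\le4\mathcal D$ and
$$
\Big|\sum_{z\ge1}\frac{\phi(z)^2}z-\int\frac{\phi^2}u\Big|\le\int\Big|\Big(\frac{\phi^2}u\Big)'\Big|\le8\mathcal D .
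$$
It follows that
$$
\|K_{i,\theta}f\|^2\le\sum_{z\ge1}e^{2\theta\eta/z}\phi(z)^2
\le\|\phi\|^2+2\theta\eta\int\frac{\phi^2}u+O(\eta\mathcal D)
\le1-2\mathcal Q(\phi)+O(\eta\mathcal D+\eta^3). \tag{2.4}
$$

If the left side is below $1-10\eta^2$, we are done, provided $\theta_0$ is small. Otherwise, since $\int\phi^2/u\le2\sqrt{\mathcal D}$, the last bound in (2.4) forces $\mathcal D=O(\eta^2)$. The preceding bound then forces $\int\phi^2=1-O(\eta^2)$. Now (2.3) yields $\|K_{i,\theta}f\|^2\le1-2\eta^2\Lambda(\theta)+O(\eta^3)$, which proves the lemma. ∎

Since $\sum_{i\le j}\eta_i^2=(3j)^{1/3}+O(1)$, the product of these bounds at $\theta=0$ matches (2.1) up to a polynomial factor. We first apply this to
$$
\Phi(i)=\sum_{l=1}^i\frac{v_l}{d_l+1}.
$$

**Corollary 2.5.** *It is $n$-sure that $\Phi(i)=n^{2/3}f_+(i/n)+O(\sqrt n\log^2n)$ for all $i\le n$.*

*Proof.* By (2.1), (2.2) and Lemma 2.4, whenever all $|\theta_l|\le\theta_0$,
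$$
\mathbb E\exp\Big(\sum_l\theta_l\eta_l\Big(\frac1{d_l+1}-\kappa\eta_l\Big)\Big)\le Cn^C\exp\Big(C\sum_l\theta_l^2\eta_l^2\Big).
$$
Take $\theta_l\eta_l=\pm n^{-1/2}v_l\mathbf 1_{\{l\le i\}}$. Then $\theta_l=O(n^{-1/6})$ and $\sum_l\theta_l^2\eta_l^2=O(1)$. By Markov's inequality, $n$-surely $\Phi(i)$ is within $\sqrt n\log^2n$ of
$$
\kappa\sum_{l\le i}v_l\eta_l=n^{2/3}f_+(i/n)+O(n^{1/3}). \qquad∎
$$

**Lemma 2.6.**

(a) *For $j\le k\le\min(n,j+j^{2/3})$,*
$$
\mathbb P(d_j=s_j,\dots,d_k=s_k)\le Cj^C\prod_{i=j}^{k-1}K_i(s_i,s_{i+1}).
$$

(b) *For fixed $k$, the law of $(d_1,\dots,d_k)$ converges as $n\to\infty$.*

*Proof.* Put $F_{k,n}(s)=(PK_{k+1}\cdots K_n)(s,1)$. Thus $F_{n,n}(s)=2^{-s-1}$ and $F_{k,n}=P(D_{k+1}F_{k+1,n})$.

Suppose that $u\ge0$, $u(1)>0$, and $\rho$ is monotone. Then $P(\rho u)/Pu$ is monotone in the same direction. Indeed, its value at $s$ is the average of $\rho(s')$ over $s'\le s+1$ with weights $2^{s'}u(s')$.

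The function $u(s)=s+1$ satisfies $Pu=u$. By downward induction, $F_{k,n}(s)/(s+1)$ is therefore non-increasing in $s$. Also $Z_n\ge Z_{k-1}F_{k,n}(1)/3$, by restricting (2.2) to $d_k=1$. For $s\le k$ we obtain
$$
F_{k,n}(s)/Z_n\le3k/Z_{k-1}\le Ck^2e^{\alpha(3k)^{1/3}} .
$$
Lemma 2.4 bounds every entry of $K_1\cdots K_{j-1}$ by $Cj^Ce^{-\alpha(3j)^{1/3}}$. As $k^{1/3}-j^{1/3}=O(1)$, part (a) follows from (2.2).

Next, the ratio $F_{n,n+1}(s)/F_{n,n}(s)=\frac14\sum_{s'\le s+1}D_{n+1}(s')$ is non-decreasing in $s$. Taking $u=D_{k+1}F_{k+1,n}$ above, we see by induction that the same holds for $F_{k,n+1}/F_{k,n}$. Hence $F_{k,n}(s)/F_{k,n}(1)$ is non-decreasing in $n$. It is at most $(s+1)/2$, so it converges. The vector $(d_1,\dots,d_k)$ takes finitely many values, and its law depends on $n$ only through these ratios. This proves (b). ∎

### 2.3. Typical shape of the skeleton

**Lemma 2.7.** *The following events are $j$-sure.*

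(a) $d_j\le\sqrt j$.

(b) $|d_j-d_{j-u}|\le\sqrt u\log^2j$ *for all* $0\le u\le\sqrt j$.

(c) *At most $\log^{12}j$ indices $i\le n$ in $[j,j+j^{2/3}]$ satisfy $d_i<\log^5i$.*

*Proof.* By Lemma 2.6(a), we may estimate probabilities for the killed walk, uniformly in its starting point, at the cost of a power of $j$. A sum of $u$ of its steps exceeds $s$ in absolute value with probability at most $2\exp(-c\min(s^2/u,s))$. This gives (b).

If $d_j>\sqrt j$, consider the preceding $\lfloor j^{2/3}/2\rfloor$ steps. The walk may move by $\sqrt j/2$ during this time, which has probability $O(e^{-cj^{1/3}})$. Otherwise it stays above $\sqrt j/2$, and the product of the factors $D_i$ is at most $e^{-cj^{1/6}}$. This gives (a).

By the central limit theorem, a walk started below $2\log^5j$ is killed within $\lceil\log^{10}j\rceil$ steps with probability bounded away from zero. If (c) fails, the walk survives $c\log^2j$ successive trials of this kind. This has probability $e^{-c\log^2j}$. ∎

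By (a), $j$-surely every descendant of $j$ within $g\le j^{1/10}$ generations has index at most $j+2g\sqrt j$. We use this fact, and its counterpart for ancestors, without further mention.

**Lemma 2.8.** *Put $t=j/n$. It is $j$-sure that every gap $y$ of block $j$ satisfies $E_y\le\log^2j$ and*
$$
x(y),\ x(b_j)=t^{2/3}\big(1+O(j^{-1/3})\big),\qquad q(y)=\frac{E_y}{3j}\big(1+O(j^{-1/3})\big),
$$
$$
\mu(y)=E_y\big(t^{-1/3}-1+O(t^{-1/3}j^{-1/3})\big).
$$

*Proof.* Assume that $d_i\le\sqrt i$ for all $i\ge j/4$. If the skeleton letters $1,\dots,k$ include exactly $i$ $b$-letters, then $\operatorname{par}(i)\le k-i\le i$. Hence $w_k=3k/2+O(\sqrt k)$ for $k\ge j$. Moreover, $b_j$ and the skeleton letters of block $j$ have numbers $2j+O(\sqrt j)$.

For $k\ge j$, Bernstein's inequality shows that, outside probability $O(e^{-ck^{1/3}})$,
$$
x_k=(k/2n)^{2/3}\big(1+O(k^{-1/3})\big). \tag{2.5}
$$
A union bound handles the marks, and $q(y)=e^{E_k/w_k}-1$. Finally, the density of $\mu$ on $y$ is the sum of $1/x(b_i)$ over all $b_i$ to the right of $y$. By (2.5), it equals $3n(1-t^{1/3})+O(nj^{-1/3})$. Multiplying by $|y|=q(y)x(y)$ gives the last claim. ∎

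The numbers $\log(1+q(y))$ telescope. Hence $i$-surely, for all $i'\ge i$,
$$
\sum_{y\text{ in blocks }i,\dots,i'}q(y)=\Big(\frac23+o(1)\Big)\log\frac{i'}i+O(i^{-1/3}). \tag{2.6}
$$
Sums of $q(y)/v_y$ are therefore Riemann sums for increments of
$$
A(t):=\frac23\int_0^t\frac{\mathrm ds}{s(1+2s^{-1/3})}=2\log\Big(1+\frac{t^{1/3}}2\Big)=\frac1{4f_-(t)} . \tag{2.7}
$$

The beginning of the word needs a separate estimate. Note that $\mu([0,z])\ge nz$ always holds for $z\le1$.

**Lemma 2.9.** *Put $L=\log m$. It is $m$-sure that*
$$
x_{\lceil L\rceil}\ge n^{-2/3}m^{-1/6},\qquad\mu([0,z])\le L+Cnz\quad\text{for all }z,
$$
*and that blocks $0,\dots,m$ contain $O(n^{1/3}m^{2/3})$ letters.*

*Proof.* Take $k=\lceil L\rceil$ and $s=L/2$. As $w_l\ge3l/2$,
$$
\mathbb E\,x_k^{-s}\le\prod_{l=k}^{2n}\Big(1-\frac{2s}{3l}\Big)^{-1}\le e^{Cs}n^{2s/3}.
$$
Markov's inequality gives the first claim. On this event, $\sum_{k\le i\le m^{1/6}}1/x(b_i)\le n$. The sum over $i>m^{1/6}$ is $O(n)$ by Lemma 2.8. This proves the second claim.

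Blocks $0,\dots,m$ lie in $[0,2(m/n)^{2/3}]$ and contain $O(m)$ skeleton letters. Chernoff's bound for the $a$-letters gives the last claim. ∎

### 2.4. Typical length of a stage

Fix small $\varepsilon,\delta>0$. At scale $m$, put $L=\log m$ and $G=\lfloor L^3\rfloor$. Call $j$ **$R$-regular** if, for every $g\le G$, there are at most $(g+R)^2$ stages with top $j$ and depth $g$, and each of them satisfies
$$
|k(\sigma)-2g|+|E(\sigma)-2g|\le\varepsilon g+R .
$$

**Lemma 2.10.** *It is $m$-sure that all $j\in[\delta m,m]$ are $L^{3/2}$-regular, and that all but $O(mL^{-20})$ of them are $L^{1/10}$-regular.*

*Proof.* We first bound the probability $\rho(R)$ that the top vertex of a Galton–Watson tree is not $R$-regular.

Its generation sizes satisfy $\mathbb Q(Y_g\ge s)\le e^{-(s-1)/(g+1)}$, and it has $Y_{g-1}+Y_g$ stages of depth $g$. A stage crossing $k_1,\dots,k_g\ge1$ gaps in its successive blocks exists with probability $2\prod_u2^{-k_u}$. So the expected counting measure of $(k(\sigma),E(\sigma))$ over stages of depth $g$ is twice the law of a sum of $g$ independent, identically distributed vectors. These vectors have mean $(2,2)$ and exponential tails. Chernoff's bound gives
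$$
\rho(R)\le\sum_gCe^{-c(g+R)}\le Ce^{-cR}.
$$

Now split $[\delta m,m]$ into intervals of $N_0=\lceil L^{24}\rceil$ indices, the last possibly shorter. Consider one that starts at $j_0$. By Lemma 2.7(a), $m$-surely all descendants of its vertices within $G$ generations have index at most $k=\min(n,\lfloor j_0+j_0^{2/3}\rfloor)$. Any irregularity is then visible in the marked forest on $j_0,\dots,k$, whose shape is determined by $d_{j_0},\dots,d_k$. Irregularity persists when later vertices are added. By Lemma 2.6(a), we may therefore bound probabilities under $\mathbb Q(\,\cdot\mid d_1,\dots,d_{j_0})$, at the cost of a factor $m^C$. The first assertion follows, since $\rho(L^{3/2})\le Ce^{-cL^{3/2}}$.

For the second, fix a residue class of generations modulo $G$. Regularity of a vertex in generation $a$ depends only on the offspring numbers and marks in its subtree in generations $a,\dots,a+G-1$. Reveal the tree $G$ generations at a time. The vertices with index at least $j_0$ in this residue class, listed in order, are then irregular according to independent trials.

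If the interval contains more than $G\lceil L\rceil$ irregular vertices, then some residue class contains $\lceil L\rceil$ of them. Including the comparison factor, this has probability at most
$$
m^CG\big(N_0\,\rho(L^{1/10})\big)^{\lceil L\rceil}\le e^{-cL^{11/10}} .
$$
Summing over the intervals completes the proof. ∎

Lemma 2.8 gives the following $m$-sure consequences. If $j\in[\delta m,m]$ is $R$-regular, with $R\ge1$, and $g\le G$, then
$$
\tau(\sigma)=v_j\big(g+O(\varepsilon g+R)\big)\quad\text{for each stage }\sigma\text{ with top }j\text{ and depth }g, \tag{2.8}
$$
$$
\sum_{y\,:\ g(j,y)\le g}q(y)=O\big((g+R)^4/m\big). \tag{2.9}
$$
For (2.8), observe that $g+2g+2g((n/j)^{1/3}-1)=v_jg$. For (2.9), use $E_y\le E(\sigma)\le3g+R$. Combining (2.9) with both assertions of Lemma 2.10 gives
$$
\sum_{\substack{j\in[\delta m,m]\\ j\text{ not }L^{1/10}\text{-regular}}}\ \sum_{y\,:\ g(j,y)\le G}q(y)=O(L^{-8}). \tag{2.10}
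$$

## 3. Asymptotic study of longest and shortest paths

### 3.1. The longer heights

**Proposition 3.1.** *For fixed $\varepsilon>0$, the following is $n$-sure. For every $i\le n$, both $\mathrm h^+_{\mathsf M_n}(\ell_i)$ and the length of the unique root-to-$\ell_i$ path without $a$-edges equal $n^{2/3}(f_+(i/n)+O(\varepsilon))$.*

*Proof.* Put $m_0=\lceil n^{1/4}\rceil$ and $G_0=\lfloor\log^2n\rfloor$. By Lemma 2.9, every path spends $O(\sqrt n)$ steps in blocks with index below $m_0$. We may thus assume that $i\ge m_0$. Take any directed path from the root to $\ell_i$. Let $\mathcal J$ be the set of indices $j\ge m_0$ of the blocks it visits, and $\mathcal J_a$ the subset entered through $a$-edges.

We first bound $\mathcal J_a$. Consider a dyadic range $[m,2m]$ with $m\ge m_0$. It is $n$-sure that only $O(\sqrt m)$ of its indices satisfy $U_j>1-j^{-1/2}$. Every other $a$-edge into this range multiplies the position by at least $1+cm^{-1/2}$. Positions increase along the path, and the $x(r_j)$ in this range lie within a constant factor of each other. Thus $|\mathcal J_a\cap[m,2m]|=O(\sqrt m)$, simultaneously for all paths. Summing over the ranges,
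$$
\sum_{j\in\mathcal J_a}v_j=O(\sqrt n). \tag{3.1}
$$

Apply Lemma 2.10 and (2.8) at scale $m=j$. Every stage with top $j\ge m_0$ and depth $g\le G_0$ has mean length $v_j(g+O(\varepsilon G_0))$. By Chernoff's bound and a union bound over $O(n^2)$ stages, $n$-surely the same estimate holds when $\mu(I(\sigma))$ is replaced by the number of $a$-letters in $I(\sigma)$.

Cut the path at $r_{\min\mathcal J}$ and at each $r_j$ with $j\in\mathcal J_a$. Cut every part after the initial one into pieces of $G_0$ blocks, followed by a last piece of at most $G_0$ blocks. The factor $v_j$ is constant along a piece up to a factor $1+o(1)$. By (3.1), the last pieces contribute $O(\sqrt n\,G_0)$ in total. The length of the path is therefore
$$
(1+O(\varepsilon))\sum_{j\in\mathcal J\setminus\mathcal J_a}v_j+O(\sqrt n\log^2n). \tag{3.2}
$$

If $d_j\ge\log^5j$, then Lemma 2.7(a) and (b) give
$$
\Phi(j)-\Phi(\operatorname{par}(j))=\sum_{l=j-d_j+1}^j\frac{v_l}{d_l+1}=(1+o(1))v_j .
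$$
For the remaining $j\ge m_0$, this difference is $O(v_j\log^5n)$. By Lemma 2.7(c), the range $[m,2m]$ contains $O(m^{1/3}\log^{12}n)$ such indices, so their total contribution is $n^{1/3+o(1)}$. Hence (3.2) equals
$$
(1+O(\varepsilon))\sum_{j\in\mathcal J\setminus\mathcal J_a}\big(\Phi(j)-\Phi(\operatorname{par}(j))\big)+o(n^{2/3}).
$$
The intervals $(\operatorname{par}(j),j]$ in this sum are disjoint, so the sum is at most $\Phi(i)$. For the path without $a$-edges, it is at least $\Phi(i)-\Phi(m_0)$. Corollary 2.5 completes the proof. ∎

### 3.2. Upper bound for the shorter heights

We need a weighted form of Janson's inequality. Its proof combines the argument of [9] with McDiarmid's replacement argument [13].

Consider finitely many independent random variables $V_j$ and finitely many events of positive probability, called *links*. Each link has an index $j$ and is determined by $V_j$. Distinct links with the same index are disjoint. For a set $\gamma$ of links, let $p(\gamma)$ be the product of their probabilities. We say that $\gamma$ *occurs* if all its links do.

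**Lemma 3.2.** *Let $\Gamma$ be a family of non-empty sets of links, none of which uses an index twice. For positive weights $\pi(\gamma)$ with total $\pi(\Gamma)$,*
$$
\mathbb P(\text{no }\gamma\in\Gamma\text{ occurs})\le e^{-\pi(\Gamma)^2/\Delta},\qquad
\Delta=\sum_{\gamma\cap\gamma'\ne\emptyset}\frac{\pi(\gamma)\pi(\gamma')}{p(\gamma\cap\gamma')}.
$$
*The sum is over ordered pairs in $\Gamma$ and includes the diagonal.*

*Proof.* Condition on all links whose index is not $j$. The event that some $\gamma$ occurs is then either decided, or it is a union of links of index $j$. Replacing these disjoint links by independent events with the same probabilities cannot increase the probability of this union. Doing so for each $j$, we may assume that all links are independent.

Let $I_\gamma$ indicate that $\gamma$ occurs. Put $X=\sum_\gamma\pi(\gamma)I_\gamma/p(\gamma)$ and $\Psi(s)=\mathbb Ee^{-sX}$. Let $X_\gamma$ be the part of $X$ coming from sets that meet $\gamma$. The remainder $X-X_\gamma$ is independent of $I_\gamma$ and at most $X$. Harris's inequality, followed by Jensen's, gives
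$$
-\Psi'(s)=\sum_\gamma\pi(\gamma)\,\mathbb E[e^{-sX}\mid I_\gamma=1]
\ge\Psi(s)\sum_\gamma\pi(\gamma)\,\mathbb E[e^{-sX_\gamma}\mid I_\gamma=1]
\ge\Psi(s)\,\pi(\Gamma)e^{-s\Delta/\pi(\Gamma)}.
$$
Divide by $\Psi(s)$ and integrate over $s>0$. ∎

**Proposition 3.3.** *For fixed small $\varepsilon>0$, it is $m$-sure that some directed path from the root to $\ell_m$ has length at most*
$$
(1+O(\varepsilon))f_-(m/n)\log^2m
$$
*and uses no $a$-edge starting at one of the first $\lceil\log m\rceil$ letters after $r_0$.*

*Proof.* Put $t=m/n$, $L=\log m$, $G=\lfloor L^3\rfloor$, $R=L^{1/10}$ and $M=\lceil L^{3/2}\rceil$. Choose $\delta=\delta(\varepsilon)$ so small that, for all $t\in(0,1]$,
$$
A_0:=A((1-2\delta)t)-A(2\delta t)\ge(1-\varepsilon)A(t).
$$
Set $\lambda=2A_0/((1+\varepsilon)L)$. For $j\in[\delta m,m]$ we have $v_j\asymp f_-(t)$ and $\lambda v_j\asymp1/L$. Fix an environment satisfying the $m$-sure estimates of Section 2. All asymptotics below are as $m\to\infty$, uniformly in $n\ge m$.

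*Step 1: layers and routes.* Split each of $[\delta m,2\delta m)$ and $[(1-2\delta)m,(1-\delta)m)$ into $140$ equal intervals, the *wide layers*. Split the range between them into $\lceil L^2\rceil$ equal intervals, the *narrow layers*.

A stage $(j,y)$ is *admissible* in a layer if $j$ is $R$-regular, both $\operatorname{par}(j)$ and the block of $y$ lie in the layer, and its depth is at most $R$ in a wide layer or at most $G$ in a narrow layer.

We add two formal layers. The initial layer $0$ consists of the single interval $y_0=(z,2z)$, where $z=t^{2/3}M/m$, and we define $q(y_0)=M/m$. The final layer $*$ consists of $m$ and its $M-1$ nearest ancestors.

A *route* $\gamma$ chooses one admissible stage in each wide layer, at most one in each narrow layer, and one element of layer $*$. List its choices from left to right as
$$
y_0,\ (j_1,y_1),\dots,(j_s,y_s),\ j_{s+1}.
$$
Its links are the events $\{x(a_{j_{u+1}})\in y_u\}$ for $0\le u\le s$. Since $y_u$ precedes $b_{j_{u+1}}$, link $u$ has probability $|y_u|/x(b_{j_{u+1}})$.

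For $1\le u\le s$ we have $x(b_{j_u})\le x(y_u)\le x(b_{j_{u+1}})$, and all these positions have order $t^{2/3}$. By telescoping, every set $\gamma_1$ of consecutive links satisfies
$$
c\prod_uq(y_u)\le p(\gamma_1)\le C\prod_uq(y_u). \tag{3.3}
$$
The products run over the links in $\gamma_1$, and the constants do not depend on their number.

*Step 2: a random route.* Give an admissible stage $\sigma=(j,y)$ the weight
$$
\omega(\sigma)=\begin{cases}q(y)&\text{in a wide layer},\\ q(y)e^{-\lambda v_jg(\sigma)}&\text{in a narrow layer}.\end{cases}
$$
Let $\omega_\beta$ be the total weight in layer $\beta$. Define a probability measure $\pi$ on routes by independent choices with the following laws $\nu_\beta$. A wide layer chooses $\sigma$ with probability $\omega(\sigma)/\omega_\beta$. A narrow layer chooses $\sigma$ with probability $\omega(\sigma)/(1+\omega_\beta)$, and otherwise makes the empty choice $\varnothing$. Layer $*$ chooses uniformly.

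Each gap of a layer ends exactly one stage of each depth $g\le G$. The location requirement excludes only gaps in the first $O(G\sqrt m)$ blocks of the layer. Irregular tops remove total $q$-weight $O(L^{-8})$, by (2.10). Moreover, for $r=0,1,2$ and $\lambda v\asymp1/L$,
$$
\sum_{g\le G}(vg)^re^{-\lambda vg}=(1+o(1))\frac{r!}{v\lambda^{r+1}} .
$$
By (2.6) and (2.7), it follows that $\omega_\beta\asymp R$ in wide layers, $\omega_\beta=O(1/L)$ in narrow layers, and
$$
\sum_{\sigma\text{ narrow}}\omega(\sigma)\big(v_jg(\sigma)\big)^r=(1+o(1))\frac{r!\,A_0}{\lambda^{r+1}},\qquad r=0,1,2. \tag{3.4}
$$
In particular,
$$
\mathcal Z:=\prod_{\beta\text{ narrow}}(1+\omega_\beta)=m^{(1+\varepsilon)/2+o(1)} .
$$

Let $T(\gamma)$ be the sum of $v_jg(\sigma)$ over the narrow stages of $\gamma$. By (3.4), under $\pi$ both $\lambda T(\gamma)$ and $s$ have mean $(1+\varepsilon+o(1))L/2$ and variance $O(L)$. Hence the family
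$$
\Gamma=\{\gamma:\ L/2\le\lambda T(\gamma)\le(1+2\varepsilon)L/2,\ s\le L\}
$$
satisfies $\pi(\Gamma)\to1$.

*Step 3: some route in $\Gamma$ occurs.* We estimate $\Delta$ from Lemma 3.2. By (3.3), its diagonal part is at most
$$
\max_{\gamma\in\Gamma}\frac{\pi(\gamma)}{p(\gamma)}\le Cm\,\mathcal Z^{-1}e^{-L/2}=m^{-\varepsilon/2+o(1)}. \tag{3.5}
$$

For two routes $\gamma,\gamma'$, split their common links into maximal groups that are consecutive in $\gamma$. Suppose a group runs from layer $\beta$ to layer $\beta'$. A route uses at most one stage per layer. So the two routes have the same end gap in $\beta$, the same top in $\beta'$, and the same choice in every layer in between. Different groups give disjoint intervals of layers. The interval $[0,*]$ arises only when $\gamma=\gamma'$.

Write $\nu_\beta(\cdot,y)$ and $\nu_\beta(j,\cdot)$ for the marginals, and set
$$
S_\beta=\sum_y\frac{\nu_\beta(\cdot,y)^2}{q(y)},\qquad
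\Theta_\beta=\nu_\beta(\varnothing)^2+\sum_{(j,y)}\frac{\nu_\beta(j,y)^2}{q(y)},\qquad
S'_\beta=\sum_j\nu_\beta(j,\cdot)^2 .
$$
Apply (3.3) to each group, use the independence of the layers, and sum over all non-empty families of disjoint intervals. This bounds the off-diagonal part of $\Delta$ by $e^W-1$, where
$$
W=C\sum_{\substack{\beta<\beta'\\(\beta,\beta')\ne(0,*)}}S_\beta\,S'_{\beta'}\prod_{\beta<\beta''<\beta'}\Theta_{\beta''}.
$$

We have $S_0=m/M$ and $S'_*=1/M$. In a wide layer, $\nu_\beta(j,y)\le Cq(y)/R$, and each gap ends at most $R$ admissible stages. In a narrow layer, $\nu_\beta(j,y)\le q(y)$, and each gap ends at most $G$ admissible stages. Together with (2.9), this gives:

| layer | $S_\beta$ | $\Theta_\beta$ | $S'_\beta$ |
|---|---|---|---|
| wide | $O(1)$ | $O(1/R)$ | $O(R^3/m)$ |
| narrow | $\le L^3$ | $\le1$ | $O(L^{12}/m)$ |

The terms of $W$ fall into four classes.

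- Terms with $\beta\ne0$ and $\beta'\ne*$ sum to $L^{O(1)}/m$.
- Terms with $\beta=0$ and $\beta'$ among the first $140$ wide layers sum to $O(R^3/M)$.
- Terms with $\beta'=*$ and $\beta$ among the last $140$ wide layers sum to $O(1/M)$.
- Each of the other $O(L^2)$ terms crosses $140$ wide layers, and so is $O(L^{12}R^{-140}/M)$. These terms sum to $O(1/M)$.

With (3.5) we obtain $\Delta=O(L^{-6/5})$. By Lemma 3.2, some route in $\Gamma$ occurs outside probability $e^{-cL^{6/5}}$.

*Step 4: the length of the path.* A route that occurs gives a directed path. It travels from the root to $a_{j_1}$ without $a$-edges, follows the links and stages, and finally descends from $r_{j_{s+1}}$ to $\ell_m$ along a stage of depth at most $M$.

We have $nz=t^{-1/3}M$ and $2z<n^{-2/3}m^{-1/6}$. By Lemma 2.9 and Chernoff's bound, $m$-surely $[0,2z]$ contains $O(v_mM)$ letters and $(0,z]$ contains more than $\lceil L\rceil$ letters. Thus the initial part has length $O(v_mM)$, and the path avoids the forbidden $a$-edges.

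For $\gamma\in\Gamma$, (2.8) bounds the total mean length of all stages, including the final one, by
$$
(1+O(\varepsilon))T(\gamma)+O\big(v_m(RL+M)\big)\le(1+O(\varepsilon))f_-(t)L^2 .
$$
Conditionally on $\gamma$ occurring, the $a$-letters not involved in its links remain independent with their original laws. By Chernoff's bound, the actual length of these stages exceeds their total mean length by $\varepsilon f_-(t)L^2$ with conditional probability at most $e^{-cL^2}$. By (3.3),
$$
\sum_{\gamma\in\Gamma}p(\gamma)\le Ce^L\mathcal Z\prod_{\beta\text{ wide}}\omega_\beta=m^{O(1)} .
$$
A union bound shows that $m$-surely no occurring route has such an excess. ∎

### 3.3. Lower bound for the shorter heights

**Proposition 3.4.** *Fix $\varepsilon_0,\delta_0\in(0,1)$. Uniformly for $\delta_0n\le m\le n$,*
$$
\mathbb P\big(\mathrm h^-_{\mathsf M_n}(\ell_m)\le(1-\varepsilon_0)f_-(m/n)\log^2n\big)\longrightarrow0 .
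$$

*Proof.* Put $L=\log n$, $A=A(m/n)$ and
$$
T=(1-\varepsilon_0)\frac{L^2}{4A},\qquad\lambda=\frac{2A}L,\qquad\lambda'=1-e^{-\lambda},\qquad z=\frac{L^3}n .
$$
Given the skeleton, $-\log x_1$ has mean at most $\frac23L+O(1)$ and bounded variance. We may therefore fix an environment in which $x_1\ge n^{-3/4}$ and the estimates of Section 2 hold at all scales from $n^{1/10}$ on. We take the regularity parameter $\varepsilon$ much smaller than $\varepsilon_0$.

With probability tending to one, $(0,z]$ contains more than $T$ letters, all of them $a$-letters of block $0$. A path of length at most $T$ to $\ell_m$ must then take an $a$-edge starting in $(0,z]$. We bound the expected number of such paths.

Let $a_{j_1},\dots,a_{j_{s+1}}$ be the tails of the $a$-edges of the path. For $1\le u\le s$, the position $z_u=x(a_{j_{u+1}})$ lies in the end gap of a stage $\sigma_u=(j_u,y_u)$ of depth at most $T$. There are at most $T$ choices for $j_{s+1}$, and each satisfies $x(b_{j_{s+1}})\ge c$. The joint probability of these placements is at most
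$$
\frac z{x(b_{j_1})}\prod_{u=1}^s\frac{\mathrm dz_u}{x(b_{j_{u+1}})}\le Cz\prod_{u=1}^s\frac{\mathrm dz_u}{x(b_{j_u})}.
$$

For $\sigma=(j,y)$ and $z'\in y$, define
$$
\tau(\sigma,z')=g(\sigma)+k(\sigma)+\mu\big(I(\sigma)\cap[0,z']\big),\qquad
\tilde\omega(\sigma)=\frac1{x(b_j)}\int_ye^{-\lambda'\tau(\sigma,z')}\,\mathrm dz' .
$$
The sets $I(\sigma_u)\cap[0,z_u]$ are disjoint. Let $I$ be their union. Given the placements, the number $Y$ of other $a$-letters in $I$ is a sum of independent indicators with mean at least $\mu(I)-s-1$. Thus $\mathbb Ee^{-\lambda Y}\le e^{-\lambda'(\mu(I)-s-1)}$. By Markov's inequality, the path has length at most $T$ with conditional probability at most
$$
e^{\lambda(T+s+1)}\prod_{u=1}^se^{-\lambda'\tau(\sigma_u,z_u)} .
$$

Let $\Omega$ be the sum of $\tilde\omega(\sigma)$ over all stages of depth at most $T$ that end in a block of index at most $m$. The tops of the stages increase along a path, so each set of stages is counted at most once. The expected number of paths is therefore at most
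$$
CzT\exp\big(\lambda T+e^\lambda\Omega\big). \tag{3.6}
$$
We split $\Omega$ according to the top $j$.

*Case $j\ge nL^{-30}$.* Apply Lemma 2.10 on $O(\log L)$ dyadic ranges, and put $R=L^{1/10}$. Here $|y|/x(b_j)=(1+o(1))q(y)$ and $v_j=(1+o(1))v_y$. By (2.10), irregular tops contribute $o(1)$. For a regular top, (2.8) applied to the stage without its last block gives
$$
\tau(\sigma,z')\ge v_j\big((1-C\varepsilon)g(\sigma)-CR\big)_+ .
$$
Each gap ends at most one stage of each depth. Summing first over the depth, and then using (2.6) and (2.7), we bound the contribution by
$$
\sum_yq(y)\Big(\frac{1+O(\varepsilon)}{\lambda v_y}+O(R)\Big)\le(1+O(\varepsilon))\frac A\lambda+O(R\log L).
$$

*Case $j<nL^{-30}$.* The end gap precedes all $b_i$ with $i\ge n/2$, so $\mu$ has density at least $n/2$ on it. Hence
$$
\tilde\omega(\sigma)\le\frac2{\lambda'n\,x(b_j)} .
$$
By Lemma 2.10, each $j\ge n^{1/10}$ is the top of $O(L^6)$ stages of depth at most $T$. These tops contribute
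$$
O(L^7)\sum_{j<nL^{-30}}n^{-1/3}j^{-2/3}=O(L^{-3}).
$$
Stages with $j<n^{1/10}$ end in blocks of index at most $2n^{1/10}$. There are $O(n^{1/10}T)$ of them, and each has weight $O(Ln^{-1/4})$ because $x(b_j)\ge x_1$.

Altogether $\Omega\le(1+O(\varepsilon))L/2$. Since $\lambda T=(1-\varepsilon_0)L/2$, the bound (3.6) is at most $n^{-\varepsilon_0/2+O(\varepsilon)}$, which tends to zero. ∎

### 3.4. Construction of the limiting shorter height

By Lemma 2.6(b), the finite-dimensional laws of $(d_i)$ converge to those of an infinite sequence $(\hat d_i)$. By Lemma 2.7(a) and the Borel–Cantelli lemma, almost surely $\hat d_i\le\sqrt i$ for all large $i$. The sequence therefore defines an infinite skeleton, with weights $\hat w_l=3l/2+O(\sqrt l)$.

Take independent standard exponential variables $E_l$ and uniform variables $U_i$. Give the skeleton letters the positions
$$
X_0=0,\qquad X_k=(k/2)^{2/3}\exp\Big(-\sum_{l\ge k}\Big(\frac{E_l}{\hat w_l}-\frac23\log\frac{l+1}l\Big)\Big).
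$$
The series converges almost surely, because its conditional means and variances are summable. The sequence $(X_k)$ increases strictly to infinity.

Define $\mathsf d(u)=u$ for $0<u\le X(r_1)$. For $X(r_i)<u\le X(r_{i+1})$, set recursively
$$
\mathsf d(u)=u-X(r_i)+\min\big\{\mathsf d(X(b_i)),\ \mathsf d(U_iX(b_i))\big\}. \tag{3.7}
$$
Finally, put
$$
\xi_k=3\max_{0\le i\le k}\mathsf d(X(r_{i+1})),\qquad\xi=\sup_k\xi_k .
$$

We have $\xi\ge3X_1>0$. Moreover, $X_1=X_k\exp(-\sum_{l<k}E_l/\hat w_l)$. Given the skeleton, the second factor is independent of $X_k$ and exceeds $1/2$ with positive probability. As $X_k\to\infty$, the variable $\xi$ is unbounded.

**Lemma 3.5.** *For fixed $k$, we have $n^{-1/3}\max_{i\le k}\mathrm h^-_{\mathsf M_n}(\ell_i)\xrightarrow{\mathrm d}\xi_k$. Moreover, the number of letters preceding all of $a_1,\dots,a_k$ tends to infinity in probability.*

*Proof.* For $i<l$,
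$$
n^{2/3}x_i=n^{2/3}x_l\exp\Big(-\sum_{u=i}^{l-1}\frac{E_u}{w_u}\Big).
$$
By (2.5), $n^{2/3}x_l/(l/2)^{2/3}\to1$ in probability as $l\to\infty$, uniformly in $n$. Let first $n\to\infty$ and then $l\to\infty$. This shows that $(n^{2/3}x_i)_i$ converges to $(X_i)_i$ in finite-dimensional distributions, jointly with the skeleton and the $U_i$.

Fix $u>0$. By Lemma 2.8, the number of letters $a_i$ with $i\ge n^{1/4}$ in $[0,un^{-2/3}]$ has conditional mean $(3u+o(1))n^{1/3}$. Its conditional variance is at most its mean. All other letters contribute $O(n^{1/4})$. So the number of letters in this interval, divided by $n^{1/3}$, tends to $3u$ in probability. By monotonicity, the convergence is locally uniform in $u$. Since $U_iX(b_i)>0$, this proves the second assertion.

Paths to $\ell_0,\dots,\ell_k$ use only the $a$- and $b$-edges with indices at most $k$. Up to $O(k)$, their shortest lengths obey the recursion (3.7), with differences of positions replaced by letter counts. Almost surely no $U_iX(b_i)$ is a skeleton position, so the recursion passes to the limit. ∎

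### 3.5. Proofs of the main theorems

Replacing $n$ by $n+1$ does not affect the statements. We use the coupling of Lemma 2.2, and write $\mathrm h_i^\pm$ for the heights in $\mathsf N_{n+1}$ of the leaf $\ell_i$ of $\mathsf M_n'$.

By the density bound, all $m$-sure statements about $\mathsf M_n$ hold for $\mathsf M_n'$, and the total variation distance between the two laws tends to zero. The event $\{J\le\log m\}$ is $m$-sure. Root-to-leaf paths in $\mathsf N_{n+1}$ correspond to those in $\mathsf M_n'$ that avoid the $J$ added edges, and corresponding lengths differ by at most $2J$.

The path without $a$-edges avoids the added edges. So does the path of Proposition 3.3 when $J\le\log m$. Hence, for each fixed $\varepsilon>0$,
$$
\max_{i\le n}\big|n^{-2/3}\mathrm h_i^+-f_+(i/n)\big|\le\varepsilon\qquad n\text{-surely}, \tag{3.8}
$$
$$
\mathrm h_i^-\le(1+\varepsilon)f_-(i/n)\log^2i\ \text{ for all }i\ge m\qquad m\text{-surely}. \tag{3.9}
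$$
Proposition 3.4 gives, uniformly for $\varepsilon n\le i\le n$,
$$
\mathbb P\big(\mathrm h_i^-\le(1-\varepsilon)f_-(i/n)\log^2n\big)\longrightarrow0 . \tag{3.10}
$$

*Proof of Theorem 1.3.* The first bound follows from (3.8), since $\max f_+=f_+(1)=15c_*/2$.

For the second, Lemma 2.9 and (3.9) show that $m$-surely
$$
\max_{i\le m}\mathrm h_i^-\le Cn^{1/3}m^{2/3},\qquad\max_{i\ge m}\mathrm h_i^-\le Cn^{1/3}m^{-1/4}. \tag{3.11}
$$
We may assume that $C\ge6$ and that $x$ is large. Take $m=\lfloor(x/C)^{3/2}\rfloor$. If $m\le n$, then (3.11) gives the claim. Otherwise $xn^{1/3}$ exceeds the number of vertices, and the probability is zero. ∎

*Proof of Theorem 1.2.* All heights are $O(n)$, so the assertion on $\mathrm H^+$ follows from Theorem 1.3.

Fix $k$. By Lemma 3.5, with probability tending to one none of $a_1,\dots,a_k$ is among the first $J$ letters. On this event, no path to $\ell_0,\dots,\ell_k$ uses an added edge. Therefore
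$$
n^{-1/3}\max_{i\le k}\mathrm h_i^-\xrightarrow{\ \mathrm d\ }\xi_k .
$$
Theorem 1.3 bounds the tails of $\xi_k$ uniformly in $k$, so $\xi$ is almost surely finite. By (3.11), it is $k$-sure that the left side differs from $n^{-1/3}\mathrm H^-(\mathsf N_{n+1})$ by at most $Ck^{-1/4}$. Letting $k\to\infty$ gives convergence in distribution to $\xi$. The moments converge by Theorem 1.3. ∎

*Proof of Theorem 1.4.* Fix $\varepsilon>0$. By (3.8)–(3.10), the expected proportion of indices $i$ for which $(\mathrm h_i^+/n^{2/3},\mathrm h_i^-/\log^2n)$ is at distance more than $\varepsilon$ from $(f_+(i/n),f_-(i/n))$ tends to zero. The empirical measure of the latter points converges to the law of $(f_+(U),f_-(U))$. ∎

*Proof of Theorem 1.1.* By (3.8), $n^{-5/3}\mathrm S^+(\mathsf N_{n+1})$ is $n$-surely within $2\varepsilon$ of
$$
\int_0^1f_+(t)\,\mathrm dt=\Big(\frac9{10}+\frac92\Big)c_*=\frac{27}5c_* .
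$$

For the shorter index, take $m=\lceil n^{1/4}\rceil$. By (3.11), the leaves with $i\le m$ contribute $O(n^{3/4})$. As $f_-$ is decreasing and integrable, (3.9) shows that $n$-surely
$$
\frac{\mathrm S^-(\mathsf N_{n+1})}{n\log^2n}\le(1+2\varepsilon)\int_0^1f_-(t)\,\mathrm dt .
$$
Theorem 1.4, applied to bounded truncations of the second coordinate, gives the matching lower bound in probability. The substitution $t=8u^3$ yields
$$
\int_0^1f_-(t)\,\mathrm dt=3\int_0^{1/2}\frac{u^2}{\log(1+u)}\,\mathrm du .
$$

Both normalised indices are $n$-surely bounded by a constant, and are always bounded by a power of $n$. Their convergence in probability therefore implies convergence in every $L^p$. ∎
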